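\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\renewcommand\theenumi{\roman{enumi}}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Sph{\mathbb{S}}
\newcommand\lie{\mathfrak}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\inner[1]{\langle#1\rangle}
\newcommand\tM{\tilde{M}}
\newcommand\tS{\tilde{S}}
\newcommand\tZ{\tilde{Z}}
\newcommand\tf{\tilde{f}}
\newcommand\tphi{\tilde{\phi}}
\newcommand\tPhi{\tilde{\Phi}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Conformal symplectic moment cones]{Conformal symplectic
convexity without the Lee type condition}
\author{Claude}
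\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D20; 53D10}
\keywords{Conformal symplectic manifolds; contact manifolds; moment
cones.}

\begin{abstract}
We show that the moment cone of a Hamiltonian action of a compact
connected Lie group on a compact connected strict conformal symplectic
manifold is a rational convex polyhedral cone, and that the nonzero
fibres of the moment map of the minimal symplectic cover are
connected.  The only exceptions are certain actions of tori of
dimension one or two.  A noncompact version contains the theorem of
Chen, Sjamaar and Yang on actions of Lee type.  We also answer their
question on clean actions.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The theorems of Atiyah~\cite{At82}, Guillemin-Sternberg~\cite{GS82}
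and Kirwan~\cite{Ki84} attach a convex polytope to a Hamiltonian
action of a compact connected Lie group $K$ on a compact connected
symplectic manifold.  In contact geometry a cone takes the place of
the polytope.  Lerman~\cite{Le02} proved that this cone is convex when
$K$ is a torus of dimension at least three acting effectively and the
moment map has no zeros, and Chiang-Karshon~\cite{CK10} removed the
condition on zeros.  For nonabelian groups Lin-Sjamaar~\cite{LS17}
obtained convexity, though not rationality, under a cleanness
hypothesis.

For a strict (locally) conformal symplectic manifold, convexity was
proved by Belgun-Goertsches-Petrecca~\cite{BGP18} for tori and by
Chen-Sjamaar-Yang \cite[Theorem~1.1]{CSY19} for general $K$.  Both
theorems assume that the action is of \emph{Lee type}, which means
that some component of the moment map $\Phi\colon M\to\lie{k}^*$ is
identically~$1$.  This condition is not conformally invariant, it
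forbids zeros of $\Phi$, and it never holds for semisimple $K$.  Our
aim is to dispense with it.

Let $C\subseteq\lie{t}^*$ be a closed Weyl chamber, let $\phi\colon
M\to C$ be the composition of $\Phi$ with the quotient map
$\lie{k}^*\to\lie{k}^*/K\cong C$, and let $\Delta(M)=\phi(M)$ be the
moment body.  A conformal change multiplies $\Phi$ by an arbitrary
invariant positive function, so the set that one can hope to be convex
in general is the \emph{moment cone}
\[\Lambda(M)=\R_{\ge0}\cdot\Delta(M).\]
We write $\tPhi$, $\tphi$ and $\Delta(\tM)$ for the analogues of
$\Phi$, $\phi$ and $\Delta(M)$ on the minimal symplectic cover $\tM$
of $M$.

We call $\Phi$ \emph{conically proper} if $\Delta(M)$ lies in a convex
$\R_{>0}$-invariant set $D\subseteq\lie{t}^*$ such that every nonzero
point of $D$ has a neighborhood $B$ in $\lie{t}^*$ with
$\phi^{-1}(\R_{>0}\cdot B)$ relatively compact.  This is a conformally
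invariant property.  It holds whenever $M$ is compact, and also under
the hypotheses of \cite[Theorem~1.1]{CSY19}.  We call the action
\emph{exceptional} if, after dividing $K$ by the kernel of the action,
either
\begin{itemize}
\item $K$ is a circle and $\Phi$ takes both signs; or
\item $K$ is a $2$-torus, $\Phi$ has no zeros, and $\Phi^\xi$ takes
both signs for every $\xi\ne0$.
\end{itemize}

\begin{theorem}\label{theorem;main}
Let $(M,\omega,\theta)$ be a connected strict conformal symplectic
manifold with a Hamiltonian action of a compact connected Lie group
$K$.  Suppose that $M$ is compact, or more generally that $\Phi$ is
conically proper.  Then $\Delta(\tM)=\R_{>0}\cdot\Delta(M)$.  If the
action is not exceptional, the following hold as well.
\begin{enumerate}
\item\label{item;fibres}
The fibres of $\tPhi$ over nonzero points are connected, and
$\tphi\colon\tM\to\Delta(\tM)$ is an open map.
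\item\label{item;cone}
The cone $\Lambda(M)$ is convex, and near each of its nonzero points
it is defined by finitely many rational homogeneous linear
inequalities.  If $M$ is compact, $\Lambda(M)$ is a rational convex
polyhedral cone.
\end{enumerate}
\end{theorem}

Nothing is assumed about the rank or the zeros of the Lee form
$\theta$.  The earlier descriptions of $\Delta(\tM)$ in
\cite[Theorems~5.2 and~5.4]{CSY19}, which extend results
of~\cite{BGP18}, require $\Phi$ to have no zeros.  In rank at least
two they also require a nowhere vanishing Lee form, give convexity
only for actions of Lee type, and do not give rationality.  Both kinds
of exceptional action must be excluded, the zero fibre can be
disconnected, and ordinary properness of $\Phi$ is not enough; see
Section~\ref{section;examples}.

Theorem~\ref{theorem;main} implies the main theorem of~\cite{CSY19} in
a sharper form (Corollary~\ref{corollary;lee}).  It also gives a
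nonabelian version of the Lerman-Chiang-Karshon theorem
(Corollary~\ref{corollary;contact}), and settles the case of a
$2$-torus with nonempty zero fibre, which was left open
in~\cite[\S\,1]{CK10}.

Our second theorem concerns the body $\Delta(M)$ itself.  Let $A$ be
the Lee vector field, defined by $\iota(A)\omega=\theta$, and let
$\lie{n}_A$ consist of all $\xi\in\lie{k}$ such that $\xi_M(x)\in\R
A_x$ for every $x$.  The action is \emph{clean} if
\[
T_x(K\cdot x)\cap\R A_x=\{\,\xi_M(x)\mid\xi\in\lie{n}_A\,\}
\qquad\text{for all $x\in M$.}
\]
Actions of Lee type are clean.  Problem~7.2 of~\cite{CSY19} asks
whether the main theorem of that paper holds for all clean actions.
The answer is yes for convexity and no for connectedness of the
fibres.

\begin{theorem}\label{theorem;clean}
Let $(M,\omega,\theta)$ be a connected strict conformal symplectic
manifold with a clean Hamiltonian $K$-action and proper moment map.
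Then $\Delta(M)$ is closed, convex and locally polyhedral.  More
precisely:
\begin{enumerate}
\item\label{item;tangent}
If $\lie{n}_A$ acts nontrivially, then $\Phi=a\Phi_0$, where $a$ is a
positive invariant function with range a compact interval $[a_-,a_+]$,
and $\Phi_0$ is the moment map of a conformally equivalent structure
of Lee type.  We have
$\Delta(M)=[a_-,a_+]\cdot\bigl(\Phi_0(M)\cap C\bigr)$.  The fibres of
$\Phi$ are all connected if and only if $a$ is constant.
\item\label{item;transverse}
If $\lie{n}_A$ acts trivially, then $\Phi^{-1}(0)$ is nonempty and
connected, and $\Delta(M)$ is a rational convex polyhedral cone.
\end{enumerate}
\end{theorem}

Nonconstant functions $a$ occur already on Hopf manifolds.  We do not
determine whether the nonzero fibres are connected in
case~\eqref{item;transverse}.

We use the local-global method of
Condevaux-Dazord-Molino~\cite{CDM88}, developed in~\cite{HNP94,BK10}.
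The obstacle is that $\tPhi$ is in general not proper, even away from
the origin, if $\theta$ has rank at least two or $\Phi$ has zeros.
(For a related problem, where the deck group acts by translations
instead of dilations, see~\cite{Gi00}.)  In
Section~\ref{section;uniform} we replace properness by a uniformity
property of the local models.  Theorem~\ref{theorem;main} is proved in
Section~\ref{section;convex} and Theorem~\ref{theorem;clean} in
Section~\ref{section;clean}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{section;preliminary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Notation and conventions}

We follow \cite[\S\S\,2, 3, 5]{CSY19}, where the facts in this
subsection can be found.  The manifold $M$ is connected, $\theta$ is a
closed $1$-form which is not exact, and $\omega$ is a nondegenerate
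$2$-form with $d_\theta\omega=0$, where $d_\theta=d+\theta\wedge{}$.
The operator $d_\theta$ is injective on functions.  The moment map
$\Phi$ is equivariant and satisfies
$\iota(\xi_M)\omega=d_\theta\Phi^\xi$.  It follows that $\omega$,
$\theta$ and $A$ are invariant and that $\theta(\xi_M)=0$ for all
$\xi\in\lie{k}$.  The action is of Lee type if and only if
$\Phi^\zeta=1$ for some central $\zeta\in\lie{k}$.

The minimal symplectic cover $p\colon\tM\to M$ is the connected Galois
cover whose deck group is the period group $\Gamma\subseteq\R$ of
$\theta$.  Since $\Gamma\ne0$, the manifold $\tM$ is not compact.  We
fix $\tf$ with $d\tf=p^*\theta$.  The form $e^{\tf}p^*\omega$ is
symplectic, and the action of $K$ lifts to a Hamiltonian action with
moment map $\tPhi=e^{\tf}p^*\Phi$.  For $\gamma\in\Gamma$ we have
\begin{equation}\label{equation;scale}
\gamma^*\tf=\tf+\gamma,\qquad\gamma^*\tphi=e^\gamma\tphi.
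\end{equation}
Every orbit in $M$ has an evenly covered invariant neighborhood.  We
put $Z=\Phi^{-1}(0)$ and $\tZ=p^{-1}(Z)$.  We fix an invariant inner
product on $\lie{k}^*$.  A \emph{ball} is an open ball in $\lie{t}^*$.
The empty set counts as connected.

\subsection*{The local model}

Suppose that a continuous map is open onto its image and has connected
fibres.  Then so is its restriction to the preimage of any set, and
the preimage of any connected subset of the image is connected.  We
call such a map to a vector space \emph{convex} if in addition its
image is convex.

\begin{theorem}[{\cite[Theorem~6.5]{Sj98},
\cite[Theorems~2.2, 2.3, 5.1]{Kn02}}]\label{theorem;local}
For each $x\in\tM$ there is a translate $C_x$ of a rational convex
polyhedral cone, with apex $\tphi(x)$, such that $K\cdot x$ has
arbitrarily small invariant open neighborhoods $U$ for which
$\tphi|_U$ is convex and $\tphi(U)$ is open in $C_x$.  The cone $C_x$
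is constant along each connected component of a fibre of $\tphi$.
\end{theorem}

\begin{definition}
A \emph{chart over a ball $B$} is a nonempty, invariant, relatively
compact open set $U\subseteq\tM$ such that $p|_U$ is injective,
$\tphi|_U$ is convex, and $\tphi(U)=B\cap P$ for a closed convex
polyhedron $P$.  It is \emph{centered at $x\in U$} if $B$ has center
$\tphi(x)$ and $P=C_x$.
\end{definition}

By Theorem~\ref{theorem;local} every neighborhood of $K\cdot x$
contains a chart centered at $x$.  If $U$ is a chart over $B$, then
$\gamma U$ is a chart over $e^\gamma B$.  For a ball $B'\subseteq B$
the set $U|B'=U\cap\tphi^{-1}(B')$ is empty or a chart over $B'$.

The images of two overlapping charts have the same affine span.  Hence
all charts have the same affine span $E$, and the image of every
nonempty open subset of $\tM$ has nonempty interior in $E$.
By~\eqref{equation;scale}, $E$ is a linear subspace.

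\subsection*{The space of fibre components}

The \emph{saturation} of a set with respect to a map $g$ is the union
of all connected components of fibres of $g$ that meet the set.  For
moment maps the next lemma is due to Knop~\cite[\S\,3]{Kn02}.

\begin{lemma}\label{lemma;saturation}
Let $g$ be a continuous map whose domain is covered by open sets $U$
such that $g\colon U\to g(U)$ is open with connected fibres.  Then the
saturation of an open set is open.
\end{lemma}

\begin{proof}
Let $O$ be open and let $O'$ be the interior of its saturation.  For
each $U$ the set $U\cap g^{-1}(g(U\cap O'))$ is open and lies in the
saturation, hence in $O'$.  So $O'\cap U$ is a union of fibres of
$g|_U$.  Therefore $O'$ meets each fibre of $g$ in an open and closed
subset, and $O'$ is saturated.  As $O\subseteq O'$, it is the
saturation of $O$.
\end{proof}

Let $Y$ be the set of connected components of fibres of $\tphi$, with
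the quotient topology, and factor $\tphi$ as
\[
\tM\stackrel{\kappa}{\longrightarrow}Y
\stackrel{\delta}{\longrightarrow}\lie{t}^*.
\]
By Lemma~\ref{lemma;saturation} the map $\kappa$ is open.  Hence for
each chart $U$ the set $\kappa(U)$ is open, and $\delta$ maps it
homeomorphically onto $\tphi(U)$.  A priori $Y$ need not be Hausdorff.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local convexity on the symplectic cover}\label{section;uniform}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we show that over small balls the map $\delta$
resembles a covering map, and that this property can take the place of
properness in the local-global principle.

\subsection*{Uniform charts}

\begin{lemma}\label{lemma;uniform}
For each compact $N\subseteq M$ there is an $\eps>0$ with the
following property.  Let $B$ be a ball of radius $s$, and let $W$ be a
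nonempty connected subset of $p^{-1}(N)\cap\tphi^{-1}(B)$ on which
$s\le\eps e^{\tf}$.  Then $\kappa(W)\subseteq\kappa(V)$ for some chart
$V$ over~$B$.
\end{lemma}

\begin{proof}
We may assume $N$ invariant.  The \emph{core} of a chart is its
restriction to the concentric ball of half the radius.  Choose
finitely many charts, to be called large, whose cores project to a
cover of $N$.  By the Lebesgue number lemma in $M/K$, we can choose a
second finite family, to be called small, whose cores also project to
a cover of $N$, and which has this property: for each $m\in N$, all
projections of small charts that contain $m$ lie in the projected core
of one large chart.  Let $b$ be the least radius of the balls of these
charts, let $h$ be an upper bound for $e^{\tf}$ on their union, and
put $\eps=b/(4h)$.

Suppose that $x\in W$ lies in the core of $\gamma U$, where $U$ is one
of the chosen charts, with ball $B_U$.  The ball $B$ contains
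$\tphi(x)$ and has diameter
\[2s\le2\eps e^{\tf(x)}\le2\eps e^\gamma h=\tfrac12e^\gamma b.\]
So $B\subseteq e^\gamma B_U$, and $\gamma U|B$ is a chart over $B$.

Next, if $V\subseteq V'$ are two charts over $B$, then $\tphi(V)$ is
open and closed in the convex set $\tphi(V')$.  Hence
$\tphi(V)=\tphi(V')$ and $\kappa(V)=\kappa(V')$.

For $x\in W$ put $Y_x=\kappa(\gamma U|B)$, where $U$ is small and $x$
lies in the core of $\gamma U$.  Any two such sets $\gamma U$ are
connected and contain $x$, so they lie in the core of a single
translate of a large chart.  By the last two paragraphs $Y_x$ does not
depend on the choice of $\gamma U$.  It is therefore a locally
constant, hence constant, function of $x\in W$.  Since $\kappa(x)\in
Y_x$, the lemma follows.
\end{proof}

\begin{definition}
Let $g$ be a continuous map from a topological space to $\lie{t}^*$.
A ball $B$ is \emph{even} for $g$ if $g^{-1}(B)$ is a possibly empty
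disjoint union of open sets, called \emph{sheets}, each of which is
mapped homeomorphically onto a nonempty, relatively closed, convex
subset of $B$.
\end{definition}

Every ball contained in an even ball is even.

\begin{lemma}\label{lemma;even}
Let $\Pi\subseteq\lie{t}^*$ be a closed convex cone with apex $0$.
Suppose that $\mu\ne0$ has a neighborhood $B_0$ such that
$\phi^{-1}(\Pi\cap\R_{>0}B_0)$ is relatively compact.  Then all small
balls about $\mu$ are even for the restriction of $\delta$ to
$\delta^{-1}(\Pi)$.
\end{lemma}

\begin{proof}
Let $N$ be the closure of $\phi^{-1}(\Pi\cap\R_{>0}B_0)$ and let $R>0$
bound $\abs\phi$ on $N$.  Let $B\subseteq B_0$ be a ball about $\mu$
of radius $s\le\abs\mu/2$.  On $\tphi^{-1}(\Pi\cap B)$ we have
$e^{\tf}\ge\abs\mu/(2R)$.  So if $s\le\eps\abs\mu/(2R)$,
Lemma~\ref{lemma;uniform} applies to each component $W$ of
$\tphi^{-1}(\Pi\cap B)$ and gives a chart $V$ over $B$.  The set $W$
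is saturated, so it meets the connected set $V\cap\tphi^{-1}(\Pi)$ and
hence contains it.  Thus $\kappa(W)=\kappa(V)\cap\delta^{-1}(\Pi)$.
These sets are the sheets.
\end{proof}

\subsection*{From local to global}

We say that two points \emph{see each other} with respect to $g$ if
they are joined by a path $c\colon[0,1]\to\operatorname{dom}(g)$ for
which $g\circ c$ is affine.  The next proposition is a variant of the
local-global principle.  The use of the Hopf-Rinow theorem for this
purpose follows \cite{BOR06} and \cite[Theorem~4.2]{Di16}.

\begin{proposition}\label{proposition;global}
Let $\Pi\subseteq\lie{t}^*$ be a convex set, each point of which lies
in a ball that is even for $g$.  Let $Y_0$ be a component of
$g^{-1}(\Pi)$.  Then $Y_0$ is open in $g^{-1}(\Pi)$, any two of its
points see each other, and $g$ maps it homeomorphically onto a
relatively closed convex subset of $\Pi$.
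\end{proposition}

\begin{proof}
The space $g^{-1}(\Pi)$ is locally homeomorphic to convex sets, so its
components are open and path connected.

Assume first that $\Pi$ is compact.  Choose $s>0$ such that all balls
of radius $s$ centered in $\Pi$ are even.  For $y$, $y'\in Y_0$ let
$d(y,y')<\infty$ be the infimum of the lengths of $g\circ c$ over all
paths $c$ from $y$ to $y'$ in $Y_0$.  Let $N_y$ be the intersection of
$g^{-1}(\Pi)$ with the sheet through $y$ over the ball of radius $s$
about $g(y)$.  A path of length less than $s$ starting at $y$ stays in
$N_y$, and on $N_y$ the function $d$ is the Euclidean distance between
the images.  It follows that $d$ is a length metric inducing the
topology of $Y_0$, and that its closed balls of radius $s/2$ are
compact.  So $Y_0$ is complete and locally compact.  By the Hopf-Rinow
theorem \cite[Proposition~I.3.7]{BH99} any two points are joined by a
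shortest path of constant speed.  Its image under $g$ is locally
affine, hence affine.

For general $\Pi$, join two points of $Y_0$ by a path, and apply the
compact case to the convex hull of the image of that path.  Again the
points see each other.  Therefore $g(Y_0)$ is convex, and $Y_0$ meets
at most one sheet over each even ball.  If it meets a sheet, it
contains the part of that sheet over $\Pi$.  The remaining assertions
follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convexity properties of the moment cone}\label{section;convex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Notation and conventions}

In this section $\Phi$ is conically proper relative to $D$.  By
Lemma~\ref{lemma;even}, Proposition~\ref{proposition;global} applies
to $\delta$ and to every convex subset of $D\setminus\{0\}$.  Put
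$Y^\times=Y\setminus\delta^{-1}(0)$ and
$\Delta^\times=\Delta(\tM)\setminus\{0\}$.  We assume $E\ne0$, since
otherwise there is nothing to prove.  We call the action
\emph{one-sided} if some nonzero linear function on $E$ is nonnegative
on $\Delta(\tM)$.

\subsection*{Low dimensions}

\begin{lemma}\label{lemma;low}
If the action is not one-sided, then $M$ is compact and $K$ acts
through an effective action of a torus of dimension $\dim E$.
\end{lemma}

\begin{proof}
The convex cone generated by $\Delta(M)$ is all of $E$, so $E\subseteq
C\cap D$.  A linear subspace of $C$ consists of fixed points of the
coadjoint action.  Thus $\Phi=\phi$, and the values of $\Phi$ span
$E$.  Because $d_\theta$ is injective, the kernel of the infinitesimal
action is the annihilator of $E$, which contains $[\lie{k},\lie{k}]$.
Finitely many of the cones $\R_{>0}B$ in the definition of conical
properness cover $E\setminus\{0\}$.  So the dense set $M\setminus Z$
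is relatively compact.
\end{proof}

The next lemma is a form of Reeb stability.

\begin{lemma}\label{lemma;radial}
Let $M$ be compact and $K$ a torus.  For $\mu\ne0$, every component of
$\delta^{-1}(\R_{>0}\mu)$ is mapped onto $\R_{>0}\mu$.
\end{lemma}

\begin{proof}
The image of a component is a relatively closed interval in the ray.
Suppose that it has an endpoint $\nu=\tphi(x)\ne0$, with $\kappa(x)$
in the component.  Then $C_x$ does not contain $\R\nu$.  So one of the
rational inequalities $\inner{\cdot,\eta}\ge\inner{\nu,\eta}$ defining
$C_x$ has a nonzero right-hand side.  Thus $u=\tPhi^\eta$ has a local
extremum with nonzero value.  We show that this is impossible.  We may
replace $K$ by the circle generated by $\eta$, so that $\tphi=u$ and
$\tZ=u^{-1}(0)$.

By Proposition~\ref{proposition;global}, $u$ is convex on each
component $G$ of $\tM\setminus\tZ$.  We claim that $G$ is relatively
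compact if its stabilizer in $\Gamma$ is trivial.  Say $u>0$ on $G$,
and cover $\tM$ by the translates of finitely many charts $U$.  Each
set $U\cap\{u>0\}$ is connected, so at most one of its translates
meets $G$.  This proves the claim.

Let $G$ be the component that contains the local extremum.  The
interval $u(G)$ contains one of its endpoints, so
by~\eqref{equation;scale} the stabilizer of $G$ is trivial, and
$\overline G$ is compact.  If a chart $U$ meets $\partial G$, then
$U\cap\tZ\subseteq\partial G$, because $u|_U$ is convex.  Hence
$\partial G$ has a compact neighborhood $O$ with $O\cap\tZ=\partial
G$.  Choose $s>0$ with $\abs u>s$ on $\partial O$.

Only finitely many components $G'$ of $\tM\setminus\tZ$ have a
boundary point in $\partial G$, since a chart meets at most two
components.  For each of them the connected set $G'\cap\{\abs u<s\}$
meets $O$ and misses $\partial O$, so it lies in $O$.  Hence $\partial
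G'\subseteq\partial G$.  The stabilizer of $G'$ preserves the nonempty
compact set $\partial G'$, so it is a finite subgroup of $\R$ and is
trivial.  Therefore $G'$ is relatively compact.  The union of
$\overline G$ and these components $G'$ is compact and open in the
connected noncompact manifold $\tM$, a contradiction.
\end{proof}

\subsection*{Avoiding the origin}

\begin{lemma}\label{lemma;visible}
Suppose that the action is not exceptional.  Then $Y^\times$ is
connected, and any two nonempty open subsets $O$, $O'$ of $Y^\times$
contain points that see each other.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma;low} one of the following holds:
\begin{itemize}
\item[(a)] the action is one-sided or $\dim E\ge3$;
\item[(b)] $\dim E=2$, $M$ is compact, $K$ acts through a $2$-torus,
and $Z\ne\emptyset$.
\end{itemize}
In both cases, for each chart $U$ the set $\tphi(U)\setminus\{0\}$ is
connected and dense in $\tphi(U)$.  So $U\setminus\tZ$ is connected
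and dense in $U$.  It follows that $\tM\setminus\tZ$ and $Y^\times$
are connected.

(a)~Choose sheets $V_0,\dots,V_n$ over even balls not containing $0$
such that the open sets
\[O\cap V_0,\quad V_0\cap V_1,\quad\dots,\quad V_{n-1}\cap V_n,\quad
V_n\cap O'\]
are nonempty.  Their images have nonempty interior in $E$.  We can
therefore choose points $y_0,\dots,y_{n+1}$ in these sets so that no
triangle with vertices among the $\delta(y_i)$ contains $0$.  Indeed,
if the action is one-sided we put all the $\delta(y_i)$ in one open
halfspace, and if $\dim E\ge3$ we make every set of at most three of
them linearly independent.  The points $y_i$ and $y_{i+1}$ lie in
$V_i$, so they see each other.  If $y_0$ sees $y_i$, then $y_0$ and
$y_{i+1}$ lie in one component of $\delta^{-1}(\Pi)$, where
$\Pi\subseteq D\setminus\{0\}$ is the triangle spanned by
$\delta(y_0)$, $\delta(y_i)$, $\delta(y_{i+1})$.  By
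Proposition~\ref{proposition;global}, $y_0$ sees $y_{i+1}$.  By
induction $y_0$ sees $y_{n+1}$.

(b)~Let $U$ be a chart centered at a point of $\tZ$, with image $B\cap
P$.  Let $Y'$ be the union of all those components of the sets
$\delta^{-1}(\R_{>0}\mu)$, $\mu\ne0$, which meet $\kappa(U)$.  Let
$H\subseteq E$ be an open halfplane bounded by a line through $0$, and
let $Y_H$ be a component of $\delta^{-1}(H)$.  By
Proposition~\ref{proposition;global} and Lemma~\ref{lemma;radial},
$\delta$ maps $Y_H$ homeomorphically onto a convex $\R_{>0}$-invariant
set $\Lambda_H$.

Suppose that $Y_H$ meets $Y'$.  Then it meets, and hence contains, the
connected set $\kappa(U)\cap\delta^{-1}(H)$.  The image $B\cap P\cap
H$ of this set is open and closed in $B\cap\Lambda_H$, hence equal to
it, and so $Y_H\subseteq Y'$.  The open sets $Y_H$ cover the connected
space $Y^\times$, so $Y'=Y^\times$.  Consequently every component of
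$\delta^{-1}(H)$ contains $\kappa(U)\cap\delta^{-1}(H)$, and
$\delta^{-1}(H)$ is connected.  Choose points of $O$ and $O'$ with
linearly independent images.  These images lie in a common halfplane
$H$, so the points see each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem;main}]
An exceptional action is not one-sided, so for such an action the
equality $\Delta(\tM)=\R_{>0}\Delta(M)$ follows from
Lemmas~\ref{lemma;low} and~\ref{lemma;radial}.  Assume from now on
that the action is not exceptional.

By Lemma~\ref{lemma;visible} there is at most one sheet over each even
ball not containing $0$.  Hence $\delta\colon
Y^\times\to\Delta^\times$ is a homeomorphism and $\Delta^\times$ is
closed in $D\setminus\{0\}$.  By the same lemma, a segment with
endpoints in $\Delta^\times$ is a limit of segments contained in
$\Delta(\tM)$.  Its nonzero points therefore belong to
$\Delta^\times$.  Applying this to the segments $[\mu,e^\gamma\mu]$,
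we see that $\Delta^\times$ is $\R_{>0}$-invariant.  So
$\Delta(\tM)=\R_{>0}\Delta(M)$, and
$\Lambda(M)=\Delta^\times\cup\{0\}$ is a convex cone.

\eqref{item;fibres}~We have shown that the nonzero fibres of $\tphi$
are connected and that $\tphi\colon\tM\setminus\tZ\to\Delta^\times$ is
open.  For $\mu\in C$ we have $\tphi^{-1}(\mu)\cong
K\times_{K_\mu}\tPhi^{-1}(\mu)$, and $K_\mu$ is connected.  So the
nonzero fibres of $\tPhi$ are connected.  Let $U$ be a chart over $B$
centered at a point of $\tZ$.  The set $\tphi(U)\setminus\{0\}$ is
nonempty, open and closed in $B\cap\Delta^\times$.  The latter is
connected, because $\Delta^\times$ is connected and
$\R_{>0}$-invariant.  Hence $\tphi(U)=B\cap\Delta(\tM)$, and
$\tphi\colon\tM\to\Delta(\tM)$ is open on $U$ as well.

\eqref{item;cone}~Near $\mu=\tphi(x)\ne0$ the cone $\Lambda(M)$
coincides with $C_x$, which is defined by finitely many rational
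inequalities $\inner{\cdot,\eta}\ge\inner{\mu,\eta}$.  These hold at
$t\mu$ for $t$ near $1$, so $\inner{\mu,\eta}=0$.  By convexity they
hold on all of $\Lambda(M)$.

If $M$ is compact we may take $D=\lie{t}^*$, so $\Lambda(M)$ is
closed.  Cover its intersection with the unit sphere by finitely many
neighborhoods as above.  The corresponding inequalities define a
rational polyhedral cone $\Lambda'\supseteq\Lambda(M)$, and
$\Delta^\times$ is open and closed in $\Lambda'\setminus\{0\}$.  So
either $\Lambda(M)=\Lambda'$, or $\Lambda'$ is a rational line and
$\Lambda(M)$ is one of its halves.
\end{proof}

\subsection*{Two special cases}

The first corollary recovers \cite[Theorem~1.1]{CSY19}.  Openness is
asserted for $\phi$, as in the proof given there; a nonabelian moment
map need not itself be open onto its image \cite[\S\,2]{Kn02}.  The
corollary adds rationality in every rank, and confirms the expectation
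about singular leaves in \cite[Remarks~5.9(iii)]{CSY19}.  Two points
lie in the same \emph{leaf of the Lee foliation} if they are joined by
a smooth path along which $\theta$ pulls back to zero.

\begin{corollary}\label{corollary;lee}
Suppose that $\Phi$ is proper and that $\Phi^\zeta=1$ with $\zeta$
central.  Then all conclusions of Theorem~\ref{theorem;main} hold.
The fibres of $\Phi$ are connected, $\phi\colon M\to\Delta(M)$ is
open, and $\Delta(M)$ is the closed convex locally polyhedral set
$\Lambda(M)\cap\{\inner{\cdot,\zeta}=1\}$.  The leaves of the Lee
foliation are the images under $p$ of the level sets of $\tf$, and
$\phi(L)=\Delta(M)$ for every leaf $L$.
\end{corollary}

\begin{proof}
The map $\Phi$ is conically proper relative to
$D=\{\inner{\cdot,\zeta}>0\}$, and the action is not exceptional.  We
have $\Delta(\tM)\cong\R_{>0}\times\Delta(M)$, and under this
homeomorphism $\tphi=(e^{\tf},\phi\circ p)$.  As $\tphi$ is an open
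surjection with connected fibres, so are both of its components, and
$\phi\circ p$ maps each level set of $\tf$ onto $\Delta(M)$.  This
gives the statements on $\phi$ and $\Phi$, and $\Delta(M)$ is closed
because $\Phi$ is proper.  Finally $e^{\tf}=\tPhi^\zeta$ is a
Morse-Bott function, so any two points of a connected level set are
joined by a smooth path in that level set.
\end{proof}

\begin{corollary}\label{corollary;contact}
Let $K$ act on a compact connected manifold $Q$, preserving a contact
form $\alpha$.  Let $\tPhi^\xi=-e^t\alpha(\xi_Q)$ be the moment map of
the symplectization $\R\times Q$.  Unless the action is exceptional,
$\tphi(\R\times Q)\cup\{0\}$ is a rational convex polyhedral cone, the
nonzero fibres of $\tPhi$ are connected, and $\tphi$ is open onto its
image.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{theorem;main} to $M=\Sph^1\times Q$ with
$\theta=dt$ and $\omega=d_\theta\alpha$.
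\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convexity for clean actions}\label{section;clean}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section the action is clean and $\Phi$ is proper.  We no
longer assume conical properness.

\subsection*{The tangent case}

\begin{proof}[Proof of Theorem~\ref{theorem;clean}\eqref{item;tangent}]
Choose $\zeta\in\lie{n}_A$ with $\zeta_M\ne0$, and put $a=\Phi^\zeta$
and $u=\tPhi^\zeta$.  At each point $du$ is a multiple of $d\tf$.  In
particular $u$ is $K$-invariant.  Averaging $\zeta$ over $K$ does not
change $u$, so we may assume that $\zeta$ is central and
$u=\inner{\tphi,\zeta}$.

On a chart $V$ the function $u$ is a nonconstant convex map.  The
function $\tf$ is constant on the fibres of $u|_V$ over regular
values.  By Sard's theorem, the openness of $u\colon V\to u(V)$ and
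continuity, it is constant on all fibres.  So $\tf=g_V\circ u$ on $V$
with $g_V$ continuous, and both $u$ and $\tf$ descend to $Y$.

Let $c$ be a regular value of $\tf$, let $X_c=\{\tf\ge
c\}\subseteq\tM$, and let $Y_c=\kappa(X_c)$.  We claim that small
balls about any $\mu\in\lie{t}^*$ are even for $\delta|_{Y_c}$.  Apply
Lemma~\ref{lemma;uniform} to the compact set $N=\{\abs\phi\le
e^{-c}(\abs\mu+1)\}$ and a ball $B$ about $\mu$ of radius at most
$\min(1,\eps e^c)$.  Each component $W$ of $X_c\cap\tphi^{-1}(B)$ is
saturated and is open in the manifold with boundary $X_c$, and
$\kappa(W)\subseteq\kappa(V)$ for a chart $V$ over $B$.  Thus
$\kappa(W)$ is a component of $Y_c\cap\kappa(V)$.  Its image is
$\{\,\nu\in\tphi(V)\mid\inner{\nu,\zeta}\in J\,\}$ for a component $J$
of $\{g_V\ge c\}$.  This set is convex and closed in $B$, which proves
the claim.

Any two points of $Y$ lie in one component of some $Y_c$, so they see
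each other by Proposition~\ref{proposition;global}.  Along the
resulting path $u$ is affine, and if $u$ is constant along it then so
is $\tf$.  Hence $\tf=g\circ u$ on all of $\tM$, with $g$ continuous
on the interval $u(\tM)$.  By~\eqref{equation;scale} we have
$g(e^\gamma t)=g(t)+\gamma$, so $0\notin u(\tM)$.  After a change of
sign, $u(\tM)=\R_{>0}$.  Then $a\circ p=\bar a(\log u)$, where $\bar
a(s)=\exp(s-g(e^s))$ is continuous, positive and $\Gamma$-periodic.
Its range is a compact interval $[a_-,a_+]$.

The structure $(\omega/a,\theta+d\log a)$ has the proper moment map
$\Phi_0=\Phi/a$, with $\Phi_0^\zeta=1$, and its Lee form pulls back to
$d\log u$.  By Corollary~\ref{corollary;lee} the projection of each
level set of $u$ has the same moment body $\Delta_0=\Phi_0(M)\cap C$.
Therefore
\[
\Delta(M)=[a_-,a_+]\cdot\Delta_0=
\Lambda(M)\cap\{a_-\le\inner{\cdot,\zeta}\le a_+\},
\]
which is closed, convex and locally polyhedral.  If $a$ is constant,
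the fibres of $\Phi$ are those of $\Phi_0$, which are connected.
Otherwise $\Gamma$ is discrete.  For $\mu\in\Delta_0$ and $a_-<t<a_+$,
the function $\log u$ then induces a continuous map from
$\Phi^{-1}(t\mu)$ onto the disconnected subset $\bar a^{-1}(t)$ of the
circle $\R/\Gamma$.
\end{proof}

\subsection*{The transverse case}

From now on $\lie{n}_A$ acts trivially, so that $A_x\notin T_x(K\cdot
x)$ whenever $\theta_x\ne0$.  Following Kirwan~\cite{Ki84} we study
the norm of the moment map.  Here there are two norms.  The function
$\rho=\abs\Phi$ on $M$ is proper, while the function $r=\abs\tPhi$ on
$\tM$ has good local behavior.  Cleanness provides a flow along which
both decrease.  The form $d\log r$ descends to the form
$\tau=d\log\rho+\theta$ on $M\setminus Z$.

Let $S$ be either $M$ or $\phi^{-1}(\R_{\ge0}\mu)$ for some nonzero
$\mu\in C$, and let $\tS=p^{-1}(S)$.

\begin{lemma}\label{lemma;flow}
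There is a flow $F_t$ on $S$, with fixed point set $\Sigma\supseteq
Z$, such that $r$ is locally constant on $p^{-1}(\Sigma)$, and along
all other orbits $\log\rho$ and $\log r$ decrease strictly, at rates
whose ratio lies between $1/2$ and $3/2$.
\end{lemma}

\begin{proof}
If $S=M$, let $M'$ be the set of $x\notin Z$ with $\tau_x\ne0$, and
consider the equation $\tau(v)=-1$ for a vector field $v$.  Otherwise
let $M'$ be the set of $x\notin Z$ such that $\Phi(x)$ vanishes on the
stabilizer algebra $\lie{k}_x$, and consider the stronger equation
$d_\theta\Phi(v)=-\Phi$.  We show that $M'$ is open and that near each
$x\in M'$ the equation has a solution with $\abs{\theta(v)}<1/2$.

On an invariant tubular neighborhood of $K\cdot x$ write $\theta=df$,
$\Omega=e^f\omega$ and $\Psi=e^f\Phi$.  The first equation is clearly
solvable near $x$.  In the second case the formula
$\sigma_0(\xi_M)=-\Psi^\xi$ defines an invariant $1$-form $\sigma_0$
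on $K\cdot x$, whose differential is the pullback of $\Omega$.  By the
equivariant relative Poincar\'e lemma, $\Omega=d\sigma$ for an
invariant form $\sigma$ that pulls back to $\sigma_0$.  The functions
$\Psi^\xi$ and $-\sigma(\xi_M)$ have the same differential and agree
on the orbit, so they are equal.  Hence $M'$ is open, and
$\iota(v)\Omega=-\sigma$ defines a solution.

If $\theta_x=0$, then $\abs{\theta(v)}<1/2$ near $x$.  If
$\theta_x\ne0$, then $A_x$ gives a nonzero $K_x$-fixed vector in the
slice at $x$, so there is an invariant function $g$ with
$dg(A_x)\ne0$.  Its Hamiltonian vector field $w$ with respect to
$\Omega$ satisfies $d_\theta\Phi(w)=0$ and $\theta_x(w)\ne0$.  Adding
a multiple of $w$ to $v$, we arrange $\theta_x(v)=0$.

A partition of unity gives a solution $v$ on $M'$ with
$\abs{\theta(v)}<1/2$.  Multiply $v$ by a positive function which
decays so fast that the product extends by zero to a complete smooth
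vector field on $M$.  Its flow preserves $S$, has fixed point set
$\Sigma=S\setminus M'$ in $S$, and has the stated monotonicity.

It remains to show that $r$ takes finitely many values on the part of
$p^{-1}(\Sigma\setminus Z)$ in an invariant compact set.  Let $x$ be
such a point.  Moving it by $K$, we may assume $\tPhi(x)\in C$.  There
are only finitely many possibilities for the pair
$(\lie{t}_x,\tPhi(x)|_{\lie{t}_x})$, since $\tPhi^\eta$ is locally
constant on the zero set of $\eta_{\tM}$.  If $S=M$, the vector dual
to $\tPhi(x)$ lies in $\lie{t}_x$, so the pair determines $r(x)$.
Otherwise some $\eta\in\lie{k}_x\subseteq\lie{k}_\mu$ has
$\inner{\mu,\eta}\ne0$.  Moving $x$ by $K_\mu$ we may assume
$\eta\in\lie{t}$, and then the pair determines the multiple $\tPhi(x)$
of $\mu$.
\end{proof}

For each chart $U$ the map $\tphi$ is convex on $U\cap\tS$.  So
$U\cap\tS\cap\{r<c\}$ is connected, and if it is nonempty its closure
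contains $U\cap\tS\cap\{r=c\}$.  In particular, the local minima of
$r|_{\tS}$ in $U$, if there are any, form one fibre of $\tphi|_U$.
Thus the set of local minima is closed, and its components are open in
it.  We call these components \emph{bottoms}.

\begin{lemma}\label{lemma;bottom}
Every component of $\tS$ contains exactly one bottom.
\end{lemma}

\begin{proof}
A \emph{labelling} over an open set $O\subseteq S$ is a locally
constant $\Gamma$-equivariant map $\beta$ from $p^{-1}(O)$ to the set
of bottoms, such that $\beta(x)$ lies in the component of $\tS$
through $x$, and $x\in\beta(x)$ whenever $x$ is a local minimum.  It
suffices to find a labelling over $S$.  By Zorn's lemma and the
properness of $\rho$, it is enough to extend a given labelling $\beta$
over $\{\rho<R\}$, where $R\ge0$, to a neighborhood of $\{\rho\le
R\}$.

We use the following extension principle: a locally constant
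equivariant map on the preimage of a compact subset of $S$ extends to
the preimage of a neighborhood.  This holds because such a map is a
section of a covering space of $S$.  It settles the case $R=0$, since
$\tZ$ consists of local minima.

Let $R>0$.  Using the flow, extend $\beta$ over the open set $G$
formed by all orbits that meet $\{\rho<R\}$.  Then $\{\rho\le
R\}\subseteq G\cup\Sigma_R$, where $\Sigma_R=\Sigma\cap\{\rho=R\}$ is
compact.  Apply the extension principle to $\log r$ on
$p^{-1}(\Sigma_R)$.  This gives a function $\lambda$ on a neighborhood
$O$ of $\Sigma_R$ such that $\lambda\circ p-\log r$ is locally
constant and $\lambda=0$ on $\Sigma\cap O$.  We claim:
\begin{itemize}
\item[($*$)]
Every open neighborhood $O'\subseteq O$ of $\Sigma_R$ contains an open
neighborhood $O''$ of $\Sigma_R$ such that each forward orbit starting
in $O''$ either stays in $O'$ until it reaches a point where
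$\lambda<0$ and $\rho<R$, or stays in $O'$ forever and accumulates at
a point of $\Sigma\cap O'$.  The same holds for backward orbits, with
both inequalities reversed.
\end{itemize}
Let $N\subseteq O'$ be a compact neighborhood of $\Sigma_R$.  An orbit
that stays in $N$ accumulates at a fixed point, because $\rho$
decreases strictly off $\Sigma$.  So if ($*$) fails, there are points
$x_n\to z\in\Sigma_R$ whose orbits first meet $\partial N$ at points
$y_n=F_{t_n}(x_n)$ with $\lambda(y_n)\ge0$ or $\rho(y_n)\ge R$.
Between $x_n$ and $y_n$ one of $\lambda$ and $\log\rho$ drops by
$o(1)$, and by Lemma~\ref{lemma;flow} so does the other.  A limit
point $y\in\partial N$ of the $y_n$ therefore has $\rho(y)=R$, and
$y\notin\Sigma$.  Since $z$ is fixed, $t_n\to\infty$.  Hence
$\rho(F_{-1}(y))\le\lim\rho(x_n)=\rho(y)$, a contradiction.  The proof
for backward orbits is the same.

Let $O_1$ be given by ($*$) for $O'=O$.  An orbit starting where
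$\lambda<0$ cannot follow the second alternative, so
$O_1\cap\{\lambda<0\}\subseteq G$.  For $z\in p^{-1}(\Sigma_R)$ choose
a chart $U\ni z$ with $p(U\cap\tS)\subseteq O_1$; this is possible
because $\Sigma_R$ is $K$-invariant.  The connected set
$U^-=U\cap\tS\cap\{r<r(z)\}$ lies over $G$.  If it is nonempty, let
$\beta'(z)$ be the value of $\beta$ on it.  If it is empty, let
$\beta'(z)$ be the bottom containing $z$.  By the remarks preceding
the lemma, $\beta'$ is well defined, locally constant and equivariant.
It extends to a labelling $\beta'$ over a neighborhood $O_2\subseteq
O_1$ of $\Sigma_R$, and for $O_2$ small enough $\beta'=\beta$ over
$O_2\cap\{\lambda<0\}$.

The two labellings also agree over $\Sigma\cap O_2\cap G$, since a
point there lifts to a local minimum or is a limit of points where
$\lambda<0$.  Let $O_3$ be given by ($*$) for $O'=O_2$.  The orbit of
a point of $O_3\cap G$ stays in $O_2\cap G$ until it reaches
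$\{\lambda<0\}$, or stays there and accumulates at a point of
$\Sigma\cap O_2\cap\{\rho<R\}$.  The set over which $\beta=\beta'$ is
open and closed in $O_2\cap G$, so it contains $O_3\cap G$.  Thus
$\beta$ and $\beta'$ define a labelling over $G\cup O_3$.
\end{proof}

\begin{proof}[Proof of
Theorem~\ref{theorem;clean}\eqref{item;transverse}]
Take $S=M$ in Lemma~\ref{lemma;bottom}.  The unique bottom is
$\Gamma$-invariant and $r$ is constant on it, so $r=0$ there.  Hence
$\tZ$, and with it $Z$, is nonempty and connected.  By
Theorem~\ref{theorem;local} the cone $P=C_z$ is the same for all
$z\in\tZ$.  It is a rational polyhedral cone with apex $0$.  We show
that $\Delta(M)=P$.

For $x\in\tM\setminus\tZ$ let $L_x$ be the component of
$\tphi^{-1}(\R_{>0}\tphi(x))$ through $x$.  These are the fibre
components of $\tphi/r$, and Lemma~\ref{lemma;saturation} applies to
this map.  Indeed, for a polyhedron $P'$ the multiplication
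$\R_{>0}\times P'\to\R_{>0}P'$ is open, because a linear map
restricted to the polyhedral cone over $P'$ is open onto its image.
Let $X_0$ be the set of $x$ for which $\overline{L_x}$ meets $\tZ$,
and $X_1$ the set of $x$ for which $r|_{L_x}$ has a local minimum.
Lemma~\ref{lemma;bottom}, applied to rays, shows that
$\tM\setminus\tZ$ is the disjoint union of $X_0$ and $X_1$.

The set $X_0$ is the saturation of the union of the sets
$U\setminus\tZ$, where $U$ runs over the charts centered at points of
$\tZ$.  So $X_0\cup\tZ$ is open and is mapped into $P$.  Now let $x$
be a local minimum of $r|_{L_x}$.  Then $0\notin C_x$.  Write
$C_x=\bigcap_i\{\inner{\cdot,\eta_i}\ge c_i\}$ with
$c_i=\inner{\tphi(x),\eta_i}$, so that some $c_i$ is positive.  For
$\nu\in C_x$ near $\tphi(x)$, the point of $C_x\cap\R_{>0}\nu$ closest
to $0$ is $t\nu$, where $t=\max_{c_i>0}c_i/\inner{\nu,\eta_i}$ is
close to $1$.  A chart centered at $x$ now shows that $X_1$ contains a
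neighborhood of $x$.  So $X_1$ is the saturation of an open set, and
is open.  Since $\tM$ is connected, $X_1$ is empty, and
$\Delta(M)\subseteq P$.

Conversely let $\mu\in P\setminus\{0\}$ and
$S=\phi^{-1}(\R_{\ge0}\mu)$.  Every component of $\tS\setminus\tZ$
accumulates on $\tZ$.  Every point of $\tZ$ lies in the closure of
exactly one component, and this component depends on the point in a
locally constant way.  Hence $\tS\setminus\tZ$ is connected, and
$\rho(S)$ is an interval of positive length containing $0$.  We must
show that it is unbounded.

If it is bounded, $S$ is compact.  By Lemma~\ref{lemma;even} with
$\Pi=\R_{\ge0}\mu$ and Proposition~\ref{proposition;global}, the map
$r$ on $\tS\setminus\tZ$ is then open onto an interval, which is
$\R_{>0}$ by~\eqref{equation;scale}.  So $r$ has no local maximum
there.  Let $R=\max_S\rho$.  The maximum is attained at a point of
$\Sigma_R$, and arbitrarily close to it there are points of $S$ where
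$\lambda>0$.  The backward orbit of such a point can satisfy neither
alternative of~($*$).  This contradiction shows that
$\R_{\ge0}\mu\subseteq\Delta(M)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{section;examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All our examples start from $M=\Sph^1\times Q$ with $\theta=dt$,
$\omega=d_\theta\alpha$ and $\Phi^\xi=-\alpha(\xi_Q)$, where
$(Q,\alpha)$ is a compact contact manifold.

\subsection*{Exceptional actions}

These examples go back to Lerman~\cite{Le01,Le02}; see
also~\cite{CK10}.  Let $Q$ be the $3$-torus with
$\alpha=\cos(ns)\,dx+\sin(ns)\,dy$, where $n\ge2$.  Both for the
$2$-torus of translations in $(x,y)$ and for the circle of
translations in $x$, every nonzero fibre of $\tPhi$ has $n$
components.

Next take $\alpha=\cos s\,dx+\sin s\,dy$ with $0\le s\le3\pi/2$, and
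collapse the $y$-circles at $s=0$ and the $x$-circles at $s=3\pi/2$.
The result is a contact $3$-sphere whose moment cone is the union of
three quadrants.  Here $\theta$ has rank one and $\Phi$ has no zeros,
so exceptional actions should also be excluded from
\cite[Theorem~5.2]{CSY19}.

\subsection*{The zero fibre}

Chiang-Karshon~\cite{CK10} observed that the zero fibre of a torus
action can be disconnected.  The same happens for nonabelian groups.
Let $Q$ be the hypersurface $y^2+\abs z^2=1$ in
$T^*\Sph^1\times\C^n$, where $y$ is the fibre coordinate of
$T^*\Sph^1$, with the contact form induced by the standard Liouville
form.  For the action of $\mathbf{U}(n)$ on $\C^n$ the zero fibre in
$Q$ is $\{z=0,\ y=\pm1\}$.

\subsection*{Hopf manifolds}

Let $Q=\Sph^{2n-1}$ with its standard contact form and the standard
action of the $n$-torus, where $n\ge3$.  The action on $M$ is of Lee
type, say $A=\zeta_M$, and $\Delta(M)$ is a simplex.

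Let $O$ be a connected open subset of the simplex which is not convex.
The manifold $M_O=\Phi^{-1}(O)$ is connected and strict.  Rescaling
its structure by a proper invariant function $a\colon
M_O\to[1,\infty)$ makes the moment map proper, but
$\Lambda(M_O)=\R_{\ge0}O$ is not convex.  So conical properness cannot
be replaced by properness in Theorem~\ref{theorem;main}.

Finally let $a=a(t)$ be a nonconstant function on $\Sph^1$ with
$\abs{a'}<a$.  The structure $(a\omega,\theta-d\log a)$ on the compact
manifold $M$ has Lee vector field $a^{-1}(1-a'/a)\,\zeta_M$, which is
a nowhere zero multiple of $\zeta_M$.  So $\zeta\in\lie{n}_A$ and the
action is clean.  The moment map is $a\Phi$, and its fibre over $c\mu$
is disconnected for $\mu\in\Delta(M)$ and $\min a<c<\max a$.  This is
the negative half of the answer to \cite[Problem~7.2]{CSY19}.

\end{document}
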